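\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Gar}{\operatorname{Gar}}
\newcommand{\Suff}{\operatorname{Suff}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dep}{\operatorname{dp}_\infty}
\newcommand{\bs}{\backslash}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[The size of Garside shadows]{Suffixes, dominance order, and the size of Garside shadows in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coxeter groups, Garside shadows, Garside families, low elements, weak order, dominance order}
\subjclass[2020]{Primary 20F55; secondary 20F36; 17B22}

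\begin{document}

\begin{abstract}
Dyer and Hohlweg proved that the smallest Garside shadow of a finitely generated Coxeter group $W$ is finite. In this article we give an optimal relative form of their theorem: for every $w\in W$, the smallest Garside shadow containing $w$ has at most $C$ times as many elements as $w$ has suffixes, where $C$ does not depend on $w$.

Our second main result treats a finite set $X$ of elements of length at most $l$. It lies in a Garside shadow of size $O((|X|\,l)^r)$, where $r$ is the largest rank of a free abelian subgroup of $W$, and this exponent is best possible. The bound provided by $n$-low elements is exponential in $l$ unless $W$ is virtually abelian.

The proofs rest on the fact that iterated right complements of an element stay within bounded distance of its suffixes, and on a study of the covers of the dominance order.
\end{abstract}

\maketitle

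\section{Introduction}

In this article, we determine how large a Garside shadow has to be in order to contain prescribed elements. Let $(W,S)$ be a Coxeter system with $S$ finite. A \emph{Garside shadow} is a subset of $W$ that contains $S$, the suffixes of its elements, and those joins of its elements that exist in the right weak order. Each $X\subseteq W$ lies in a smallest Garside shadow $\Gar(X)$. Dyer and Hohlweg \cite[Theorem~1.1 and Corollary~1.2]{DH} proved that the low elements form a finite Garside shadow, so that $\Gar(e)$ is finite.

Write $\Suff(X)$ for the set of suffixes of elements of $X$. It is contained in $\Gar(X)$. Our first main result says that, for a single element, this trivial lower bound is the correct order of magnitude. The case $w=e$ is the finiteness theorem just quoted.

\begin{thm}\label{thm:Main1}
For every Coxeter system $(W,S)$ with $S$ finite, there is a constant $C$ such that
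\[
|\Suff(w)|\leq|\Gar(w)|\leq C\,|\Suff(w)|\qquad\text{for all }w\in W.
\]
\end{thm}

For several elements the answer involves an exponent. If $I\subseteq S$ is connected and $W_I$ is infinite, put $r_I=|I|-1$ when $W_I$ is affine and $r_I=1$ otherwise. The \emph{flat rank} $r=r(W)$ is the maximum of $r_{I_1}+\dots+r_{I_p}$ over all families of disjoint, pairwise commuting subsets of this kind. By a theorem of Krammer \cite[\S6.8]{Kr}, it is the largest rank of a free abelian subgroup of $W$.

\begin{thm}\label{thm:Main2}
Assume that $W$ is infinite. There is a constant $C$ such that, for all $l\geq1$ and every nonempty set $X$ of elements of length at most $l$,
\[
|\Gar(X)|\leq C\,|\Suff(X)|^{r}\qquad\text{and}\qquad|\Gar(X)|\leq C\,(|X|\,l)^{r}.
\]
In neither inequality can $r$ be replaced by a smaller number. For the second one this is already so when $|X|=1$.
\end{thm}

By Moussong's criterion \cite{Mo}, $r\leq1$ if and only if $W$ is word hyperbolic. This identifies the groups in which Theorem~\ref{thm:Main1} extends to sets.

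\begin{cor}
The ratio $|\Gar(X)|/|\Suff(X)|$ is bounded on nonempty finite sets $X$ if and only if $W$ is word hyperbolic.
\end{cor}

The motivation for Garside shadows comes from the Artin--Tits monoid of $(W,S)$, in which they lift to Garside families \cite{DDH}. Theorem~\ref{thm:Main1} says that the lift of any $w\in W$ lies in a Garside family whose size is at most a constant times its number of right divisors. Finite Garside shadows also produce biautomatic structures on $W$ \cite{DS}.

Let us compare with earlier work. Dyer \cite{Dy} proved the conjecture of \cite{DH} that the set $L_m$ of $m$-low elements is a finite Garside shadow for every $m$. Dyer, Fishel, Hohlweg and Mark \cite{DFHM} identified $L_m$ with the set of minimal elements of the $m$-Shi regions. The shadow $\Gar(e)$ was described by means of cone types by Parkinson and Yau \cite{PaY} and by Przytycki and Yau \cite{PrY}. For $X$ as in Theorem~\ref{thm:Main2}, Dyer's theorem gives $\Gar(X)\subseteq L_l$, and we know of no better general bound in the literature. The set $L_l$ contains all elements of length at most $l$, so it has exponential size unless $W$ is virtually abelian. For affine $W$ its size has order $l^r$ (see \cite{DFHM}); even there, this does not give Theorem~\ref{thm:Main1}. The theorems of \cite{DH,Dy,DFHM} are inputs to our proofs.

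The proofs go as follows. The shadow $\Gar(X)$ consists of joins of \emph{residuals}, which are iterated right complements of elements of $X\cup S$; see \S\ref{se:Res}. After a study of the covers of the dominance order in \S\ref{se:Cov}, we show in \S\ref{se:Near} that every residual of $x$ is a suffix of $x$ up to bounded factors on both sides. In \S\ref{se:Join} we count the joins of such elements and prove Theorem~\ref{thm:Main2}. In \S\ref{se:Coord} we construct coordinates on $W$ that turn joins into maxima up to a bounded error, and we deduce Theorem~\ref{thm:Main1}.

\section{Weak order and residuals}\label{se:Res}

We refer to \cite{BB,Hu} for the basic theory. A \emph{constant} depends only on $(W,S)$ and on the constants already introduced, including those in the hypotheses of the statement at hand. A number or a vector is \emph{bounded} if its norm is at most a constant, and an element of $W$ is bounded if its length is. \emph{Almost all} means all but a bounded number. We write $a\approx b$ if $a-b$ is bounded, and $a\lesssim b$ if each coordinate of $a-b$ is at most a constant.

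\subsection{Roots and low elements}
Let $(V,B)$ be the classical geometric representation, with simple roots $\Delta=\{\alpha_s\mid s\in S\}$ and root system $\Phi$. Put $N(w)=\Phi^+\cap w\Phi^-$. The weak order is given by $u\leq w\iff N(u)\subseteq N(w)$. The map $u\mapsto w^{-1}u$ is an anti-isomorphism from $[e,w]$ to $[e,w^{-1}]$.

For $K\subseteq S$, let $K^\perp$ be the set of elements of $S\setminus K$ that commute with all of $K$, and put $\bar K=K\cup K^\perp$. Let $w_K\in W_K$ be the prefix of $w$ with $N(w_K)=N(w)\cap\Phi_K$.

A linear form $f_0$ is \emph{dominant} if it is nonnegative on $\Delta$. Its stabilizer is then generated by the $s$ with $f_0(\alpha_s)=0$. For $f\in Wf_0$, let $v_f$ be the shortest element with $f=v_ff_0$. One has $N(v_f)=\{\beta\in\Phi^+\mid f(\beta)<0\}$.

The \emph{dominance order} on $\Phi$ is defined by $\beta\preceq\gamma$ if $w\gamma<0$ implies $w\beta<0$ for all $w\in W$. It is preserved by $W$ and reversed by $-1$. The sets $N(w)$ and $\Phi_K^+$ are lower sets of $\Phi^+$. Let $\dep(\gamma)$ be the number of positive roots $\beta\prec\gamma$, and let $\Sigma_m=\{\gamma\in\Phi^+\mid\dep(\gamma)\leq m\}$. Two roots \emph{cross} if $|B(\beta,\gamma)|<1$.

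Let $N^1(w)$ be the set of roots that span the extreme rays of $\cone(N(w))$. The \emph{descent roots} of $w$ are the roots $-w\alpha_s$ with $ws<w$. The set of \emph{$m$-low elements} is $L_m=\{w\mid N^1(w)\subseteq\Sigma_m\}$. We use the following known results.

\begin{prop}\label{prop:Known}
\begin{enumerate}
\item \cite{BH} Two roots are comparable if and only if $B(\beta,\gamma)\geq1$. They cross if and only if $(w\beta,w\gamma)$ takes all four sign patterns. On crossing pairs, $B$ takes finitely many values.
\item \cite[Propositions~2.8 and~4.6]{DH} Descent roots of $w$ lie in $N^1(w)$. If $x\vee y$ exists, then $N(x\vee y)=\cone(N(x)\cup N(y))\cap\Phi$, and so $N^1(x\vee y)\subseteq N^1(x)\cup N^1(y)$.
\item \cite[Theorem~4.10]{DH} Let $s\leq x$ and $\gamma\in N^1(sx)$. There is $\beta\in N^1(x)\setminus\{\alpha_s\}$ such that either $\gamma=s\beta$, or $\{\alpha_s,\gamma\}$ is the simple system of the maximal dihedral reflection subgroup containing $s$ and $s_\beta$.
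\item \cite[Proposition~3.3]{DH} If $\beta\in\Phi^+\setminus\{\alpha_s\}$ and $B(\alpha_s,\beta)>-1$, then $\dep(s\beta)\leq\dep(\beta)$.
\item \cite{DH,Dy}, \cite[Theorem~4.8]{DFHM} The set $\Sigma_m$ is finite, $L_m$ is a finite Garside shadow, and $w\in L_m$ if and only if all descent roots of $w$ lie in $\Sigma_m$.
\end{enumerate}
\end{prop}

Call $\mathcal H\subseteq\Phi^+$ \emph{coherent} if $B(\beta,\gamma)>-1$ for all $\beta,\gamma\in\mathcal H$. Inversion sets are coherent. There is a constant $D$ bounding the size of any set of pairwise crossing roots \cite{NR}. Indeed, a large such set contains, by Ramsey's theorem, $|S|+2$ roots with equal pairwise products $b\neq1$, and their Gram matrix has rank greater than $|S|$. By Dilworth's theorem, \emph{every finite coherent set is a disjoint union of $D$ chains.}

\subsection{Residuals}
When $u\vee x$ exists, put $u\bs x=u^{-1}(u\vee x)$. This is the right complement of Garside theory \cite{Found}.

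\begin{defi}
A \emph{residual} of $x$ is an element $s_k\bs(\cdots(s_1\bs x)\cdots)$, with $k\geq0$ and $s_i\in S$, for which all the joins involved exist. The word $s_1\cdots s_k$ need not be reduced.
\end{defi}

For instance, if $st$ has order $3$, then $t\bs s=st$ is a residual of $s$.

\begin{lem}\label{lem:Res}
\begin{enumerate}
\item The suffixes of $x$ and the elements $u\bs x$ are residuals of $x$. A residual of a reduced product $x_1\cdots x_k$ is a reduced product of residuals of $x_1,\dots,x_k$.
\item Residuals of elements of $S$ lie in $L_0$. A residual of $x$ has length at most $C\ell(x)$ for a constant $C$.
\item $\Gar(X)$ is the set of all existing joins of residuals of elements of $X\cup S$.
\item If $\gamma\in N^1(s\bs x)$, there is $\beta\in N^1(x)\setminus\{\alpha_s\}$ with $B(\alpha_s,\beta)>-1$ and $s\beta=a\gamma+b\alpha_s$, where $a\geq1$ and $b\geq0$.
\end{enumerate}
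\end{lem}

\begin{proof}
Left multiplication by $u$ is an isomorphism from $\{y\mid uy\text{ is reduced}\}$ onto $\{x\mid x\geq u\}$. Hence, for reduced products $uv$ and $xy$ and any $x'$,
\begin{gather*}
(uv)\bs x=v\bs(u\bs x),\qquad u\bs(x\vee x')=(u\bs x)\vee(u\bs x'),\\
u\bs(xy)=(u\bs x)\,((x\bs u)\bs y)
\end{gather*}
whenever the left side is defined, and the last product is reduced. This gives (1). Garside shadows are closed under residuals, so (2) follows from (1) and the finiteness of $L_0$. The set described in (3) lies in $\Gar(X)$, and it is a Garside shadow by the second identity.

For (4), apply Proposition~\ref{prop:Known}(3) to $s\vee x$. The resulting root $\beta$ lies in $N^1(x)$, and $\alpha_s,\beta$ lie in the coherent set $N(s\vee x)$. Finally, in a dihedral root system the nonzero coefficients of positive roots are at least $1$.
\end{proof}

\subsection{Near suffixes}
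Put $\ex(a,b)=|N(a)\setminus N(b)|$, the number of walls that separate $a$ from both $e$ and $b$. It satisfies the triangle inequality. It changes by at most $\ell(h)$ when $a$ or $b$ is multiplied by $h$ on the right, or when both are multiplied by $h$ on the left.

\begin{lem}\label{lem:Almost}
If all but $m$ roots of $N(u)$ lie in $N(a)\cap N(b)$, then $u^{-1}(u\wedge a\wedge b)\in L_m$.
\end{lem}

\begin{proof}
After removing the common prefix, we may assume that $u\wedge a\wedge b=e$. A descent root of $u^{-1}$ has the form $\gamma=-u^{-1}\alpha_s$ with $s\leq u$. Then $\alpha_s\notin N(a)\cap N(b)$. If $0<\beta\prec\gamma$, then $-u\beta$ lies in $N(u)$ and dominates $\alpha_s$, so it is not in $N(a)\cap N(b)$. Thus $\gamma\in\Sigma_m$, and Proposition~\ref{prop:Known}(5) applies.
\end{proof}

\begin{defi}
We call $y$ a \emph{near suffix} of $x$, and write $y\sqsubseteq x$, if $y=gvh$ with $v\in\Suff(x)$ and $g,h$ bounded. The product need not be reduced.
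\end{defi}

This notion involves a constant, like $\approx$.

\begin{lem}\label{lem:Near}
One has $y\sqsubseteq x$ if and only if $\ex(y^{-1},(xh)^{-1})$ is bounded for some bounded $h$. In particular, $z\sqsubseteq y\sqsubseteq x$ implies $z\sqsubseteq x$.
\end{lem}

\begin{proof}
If $y=gvh$, then $\ex(v^{-1},x^{-1})=0$ gives the bound. Conversely, if the bound holds, then $\ex(hy^{-1},x^{-1})$ is bounded. By Lemma~\ref{lem:Almost}, $hy^{-1}=v^{-1}g^{-1}$ with $v^{-1}\leq x^{-1}$ and $g$ bounded. The last assertion follows from the properties of $\ex$.
\end{proof}

\section{Covers of the dominance order}\label{se:Cov}

\subsection{Normal position}
Let $\mathcal K$ be the set of nonzero $\zeta\in\cone(\Delta)$ for which the form $f_\zeta=-B(\zeta,\cdot)$ is dominant. The link between $\mathcal K$ and dominance belongs to the theory of the imaginary cone \cite{DHR}. We include the short proofs that we need.

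\begin{lem}\label{lem:Cone}
Let $\zeta\in\mathcal K$ and $w\in W$. Then $w\zeta-\zeta\in\cone(\Delta)$. Consequently $B\leq0$ on $W\mathcal K\times W\mathcal K$, the orbit of $\zeta$ meets $\mathcal K$ only in $\zeta$, and $\zeta$, its ray and $f_\zeta$ have the same stabilizer. If $B(w\zeta,\zeta)=0$, then $w\zeta=\zeta$.
\end{lem}

\begin{proof}
For a reduced word $w=s_1\cdots s_k$ we have
\[
w\zeta=\zeta+2\sum_i f_\zeta(s_k\cdots s_{i+1}\alpha_{s_i})\,\alpha_{s_i},
\]
and each term is nonnegative. This gives the first assertion and its consequences. If $w\zeta\neq\zeta$, take $w$ shortest modulo the stabilizer. Then $f_\zeta(\alpha_{s_k})>0$, and the formula gives $B(w\zeta,\zeta)<0$.
\end{proof}

Call a set of real numbers \emph{sparse} if it meets every bounded interval in a finite set. The usual proof that roots are positive or negative \cite[\S5.4]{Hu} shows that the coefficients of positive roots lie in the semiring generated by $1$ and the numbers $\sin(k\pi/m)/\sin(\pi/m)$, where $m$ is a finite label and $1\leq k<m$. These finitely many generators are at least $1$. So the coefficients form a sparse set, and $f(\Phi)$ is sparse for every dominant $f$.

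A \emph{cover} is a pair of roots $(\beta,\gamma)$ with $\beta\prec\gamma$ and no root strictly between them. A pair $\beta\prec\gamma$ is in \emph{normal position} if $\beta<0<\gamma$ and $\gamma-\beta\in\mathcal K$. In the next lemma, (2) is due to Krammer \cite{Kr}, and (3) is a form of Caprace's strong parallel wall theorem \cite{Ca}.

\begin{lem}\label{lem:Normal}
\begin{enumerate}
\item Every pair $\beta\prec\gamma$ has a $W$-translate in normal position.
\item If $\alpha\preceq\beta\prec\gamma$, then $B(\alpha,\gamma-\beta)\geq0$.
\item There are finitely many $W$-orbits of covers.
\item The values of $B$ on $\Phi\times\Phi$ form a sparse set.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Among the translates with $\beta<0<\gamma$, choose one for which $\gamma-\beta$ has the least height. Suppose that $B(\gamma-\beta,\alpha_s)>0$. Since $B(\beta,\gamma)\geq1$, we have $\alpha_s\notin\{\gamma,-\beta\}$. So $s$ preserves both signs and lowers the height, a contradiction.

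(2) When $(\beta,\gamma)$ is in normal position, $\alpha$ is negative.

(3) Let $(\beta,\gamma)$ be a cover in normal position. If $0<\alpha\prec\gamma$, then $B(\alpha,\beta)\geq B(\alpha,\gamma)\geq1$, so $\beta\prec\alpha$, which is impossible. Thus $\gamma\in\Sigma_0$. Likewise $-\beta\in\Sigma_0$.

(4) Let $\alpha\prec\gamma$. Normal position shows that finitely many roots lie between them, so there is a chain of covers $\alpha=\gamma_0\prec\dots\prec\gamma_k=\gamma$. Then $B(\alpha,\gamma)=1+\sum_iB(\alpha,\gamma_i-\gamma_{i-1})$. By (3) and the proof of (2), each term is the value on a positive root of one of finitely many dominant forms. So these sums form a sparse set. Conclude with Proposition~\ref{prop:Known}(1).
\end{proof}

The \emph{axis} of a cover $(\beta,\gamma)$ is the positive multiple of $\gamma-\beta$ whose translate in $\mathcal K$ has height $1$. There are finitely many orbits of axes. A \emph{cover of $w$} is a cover with both roots in $N(w)$.

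The next lemma adapts the labelling of walls by which Haglund and Wise \cite{HW} proved that Coxeter groups are virtually special.

\begin{lem}\label{lem:Label}
There is an equivariant map from $\Phi$ to a finite $W$-set, the \emph{label}, with the following property. Let $\Theta(\beta,\gamma)$ be the set of roots whose label is that of $\beta$ or that of $\gamma$. If $(\beta,\gamma)$ or $(-\beta,\gamma)$ is a cover, then no two roots of $\Theta(\beta,\gamma)$ cross. In the second case, $\beta$ and $\gamma$ have different labels.
\end{lem}

\begin{proof}
The ring $R$ generated by the numbers $2B(\alpha_s,\alpha_t)$ is a free $\mathbb Z$-module of finite rank. The module $\Lambda=\bigoplus_s R\alpha_s$ is $W$-stable and contains $\Phi$, and $2B$ is $R$-valued on it. Consider the finite set consisting of $2$, the values of $2B$ on crossing pairs, and the values of $\pm2B$ on covers. Choose an integer $p\geq2$ such that this set injects into $R/pR$, and label roots by their classes in $\Lambda/p\Lambda$. The labels of two roots determine $2B$ modulo $p$, which gives both assertions.
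\end{proof}

For such a set $\Theta$, the intersection $\Theta\cap N(w)$ is a chain.

\begin{cor}\label{cor:Straddle}
If $u\leq w$, the number of covers $(\beta,\gamma)$ of $w$ with $\beta\in N(u)$ and $\gamma\notin N(u)$ is bounded.
\end{cor}

\begin{proof}
The roots $\beta,\gamma$ are consecutive in the chain $\Theta(\beta,\gamma)\cap N(w)$, and $N(u)$ cuts out an initial segment of it. So each pair of labels occurs at most once.
\end{proof}

\subsection{Affine subsets}\label{sse:Aff}
Call $J\subseteq S$ \emph{affine} if $W_J$ is irreducible and affine. Let $\delta_J\in\mathcal K$ be the null vector of $W_J$ of height $1$. Its stabilizer is $W_{\bar J}$, and the roots orthogonal to it form $\Phi_{\bar J}=\Phi_J\sqcup\Phi_{J^\perp}$. Recall that a connected $J$ is affine as soon as the radical of $B$ on the span of $\Phi_J$ contains a nonzero nonnegative vector.

After rescaling, the roots of $\Phi_J$ are the affine functions $\beta=\pair{\bar\beta}{\cdot}+k$ on a Euclidean space of dimension $|J|-1$. Here $k\in\mathbb Z$, and the \emph{linear part} $\bar\beta$ runs over a finite irreducible crystallographic root system $\Psi$; see \cite[Example~3.9]{DH}. Two roots of $\Phi_J$ fail to cross exactly when their linear parts are equal or opposite. Fix a point $o$ in the open fundamental alcove. For $y\in W_J$, let $\bar y$ be its linear part and put $\vec y=o-y(o)$. Then
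\begin{equation}\label{eq:Aff}
N(y)=\{\beta\mid0<\beta(o)<\pair{\bar\beta}{\vec y}\},\qquad\dep(\beta)=\lfloor\beta(o)\rfloor\quad(\beta\in\Phi_J^+).
\end{equation}

The isotropic axes are the translates of the vectors $\delta_J$. Indeed, for a pair in normal position, the support of $\gamma-\beta$ is connected and contains the supports of $\beta$ and $\gamma$. If $\gamma-\beta$ is isotropic, it is orthogonal to the simple roots of its support, which is therefore affine. It follows that the covers with axis $\delta_J$ lie in $\Phi_J$. Since $\Phi_J^+$ is a lower set, they are exactly the pairs of consecutive roots of $\Phi_J$ with the same linear part.

For a vector $\nu$ of the Euclidean space, let $\lambda(\nu)\in\mathbb R_{\geq0}^{|J|-1}$ be the list of coordinates, on the fundamental coweights, of the dominant conjugate of $\nu$. The map $\lambda$ is Lipschitz, and $\lambda(-\nu)$ is a fixed permutation of $\lambda(\nu)$. For $c\geq0$, let $\nu^{[c]}$ be the vector in the same closed Weyl chamber as $\nu$ with coordinates $\max(\lambda_j(\nu)-c,0)$. Note that $\pair\alpha{\nu^{[c]}}>0$ implies $\pair\alpha\nu>c$, for $\alpha\in\Psi$.

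\begin{lem}\label{lem:Aff}
Let $J$ be affine.
\begin{enumerate}
\item Let $c$ be a constant, and suppose that no $\alpha\in\Psi$ satisfies both $\pair\alpha\nu>c$ and $\pair\alpha{\nu'}<-c$. Then $\nu$ and $\nu'$ are within bounded distance of a common closed Weyl chamber. In particular, $\lambda(\nu+\nu')\approx\lambda(\nu)+\lambda(\nu')$.
\item If $N(w)\cap N(w')$ contains a root outside $\Phi_{\bar J}$, then $w_J^{-1}w'_J$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
(1) No root is positive on one of $\nu^{[c]},\nu'^{[c]}$ and negative on the other. So both lie in any closed chamber containing their sum.

(2) Let $\gamma$ be such a root. By sparseness, $|B(\gamma,\delta_J)|$ is at least a positive constant. The set $\Phi_J$ is a finite union of arithmetic progressions in the direction $\delta_J$, so $\gamma$ crosses a bounded number of its roots. If $\beta\in\Phi_J^+$ lies in exactly one of $N(w),N(w')$, then the inverses of $e,s_\beta,w,w'$ give all four sign patterns to $(\beta,\gamma)$. Hence $\beta$ crosses $\gamma$.
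\end{proof}

\subsection{Elements with trivial meet}
We use Dickson's lemma in the following form: a sequence in a finite product of sparse sets that are bounded below has a coordinatewise nondecreasing subsequence.

\begin{lem}\label{lem:Dickson}
Let $f_0$ be dominant and $m\geq0$. Only finitely many $f\in Wf_0$ satisfy $f(\alpha_s)\geq-m$ for all $s\in S$.
\end{lem}

\begin{proof}
Otherwise there is an infinite sequence of distinct such forms $f_i$ that is nondecreasing on $\Delta$. The finite sets $N(v_{f_i})$ are then distinct and decreasing, which is absurd.
\end{proof}

\begin{prop}\label{prop:Meet}
There are a finite set $E_0$ of roots and a finite set $A_0$ of axes such that, whenever $a_1\wedge\dots\wedge a_k=e$:
\begin{enumerate}
\item every root of $\bigcap_iN(a_i)$ lies in $E_0$ or in $\Phi_J$ for an affine $J\subseteq S$;
\item if every $a_i$ has a cover with axis $\zeta$, then $\zeta\in A_0$.
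\end{enumerate}
\end{prop}

\begin{proof}
For each $s\in S$ there is $i$ with $\alpha_s\notin N(a_i)$. Then $B(\alpha_s,\gamma)<1$ for all $\gamma\in N(a_i)$, since otherwise $\alpha_s\preceq\gamma$.

(1) It suffices to show that only finitely many positive roots $\gamma$ with non-affine support satisfy $B(\alpha_s,\gamma)<1$ for all $s$. Suppose not, and apply Dickson's lemma to the coefficients of $\gamma$ and the numbers $-B(\alpha_s,\gamma)$, using Lemma~\ref{lem:Normal}(4). We find two such roots with $\zeta=\gamma'-\gamma\in\mathcal K$. Now $B(\zeta,\gamma+\gamma')=0$, so $\zeta$ is orthogonal to all simple roots in the support of $\gamma'$. This support is connected and contains that of $\zeta$. It is therefore affine, a contradiction.

(2) Given $s$, take $i$ as above and a cover $(\beta,\gamma)$ of $a_i$ with axis $\zeta$. If $B(\alpha_s,\beta)>-1$, then $B(\alpha_s,\gamma-\beta)<2$. Otherwise $-\alpha_s\prec\beta$, and $B(\alpha_s,\gamma-\beta)\leq0$ by Lemma~\ref{lem:Normal}(2). By Lemma~\ref{lem:Normal}(3), $f_\zeta$ is thus bounded below on $\Delta$ by a constant. Lemmas~\ref{lem:Dickson} and~\ref{lem:Cone} leave finitely many possibilities for $\zeta$.
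\end{proof}

\section{Residuals are near suffixes}\label{se:Near}

The aim of this section is the following theorem.

\begin{thm}\label{thm:Res}
Every residual of $x\in W$ is a near suffix of $x$, with a constant depending only on $(W,S)$.
\end{thm}

One step $y\mapsto s\bs y$ may lengthen $y$, and the number of steps is not bounded. To prevent errors from accumulating, we use conditions that most steps preserve exactly and that need to be weakened only a bounded number of times.

\subsection{The affine case}
The estimate on $\dep$ in the next proof is in the spirit of \cite[Theorem~4.17]{DH}.

\begin{prop}\label{prop:ResAff}
Let $S$ be affine and let $z$ be a residual of $x$. Then $\lambda(\vec z)\lesssim\lambda(\vec x)$ and $z\sqsubseteq x$.
\end{prop}

\begin{proof}
For $y\in W$ and a vector $\mu$, call $(y,\mu)$ an \emph{$m$-pair} if
\[
\pair{\bar\beta}\mu\geq0\quad\text{and}\quad\dep(\beta)\leq\pair{\bar\beta}\mu+m\qquad\text{for all }\beta\in N^1(y).
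\]
By \eqref{eq:Aff}, $(x,\vec x)$ is a $0$-pair. Let $(y,\mu)$ be an $m$-pair, where $m\geq0$ is a constant.

\emph{Step 1. There is a constant $c\geq1$ such that, for $\alpha\in\Psi$,}
\begin{equation}\label{eq:Step1}
\pair\alpha{\vec y}>c\implies\pair\alpha{\vec y}\leq\pair\alpha\mu+c.
\end{equation}
If $\pair\alpha{\vec y}>1$, take $\beta\in N(y)$ with $\bar\beta=\alpha$ and $\beta(o)\geq\pair\alpha{\vec y}-1$. Write $\beta=\sum c_i\beta_i$ with $\beta_i\in N^1(y)$ and $c_i\geq0$. All the $\bar\beta_i$ are positive on $\vec y$, so they lie in a positive system of $\Psi$. Comparing heights shows that $\sum c_i$ is bounded. Since $\beta(o)\leq\pair\alpha\mu+(m+1)\sum c_i$, we get \eqref{eq:Step1}. Lemma~\ref{lem:Aff}(1), applied to $\vec y$ and $\mu-\vec y$, now gives $\lambda(\vec y)\lesssim\lambda(\mu)$.

\emph{Step 2. If $s\vee y$ exists and $\pair{\bar\alpha_s}\mu\geq0$, then $(s\bs y,\bar s\mu)$ is an $m$-pair.}
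The first condition holds because $N(s\bs y)\subseteq s\cone(\{\alpha_s\}\cup N^1(y))$. For $\gamma\in N^1(s\bs y)$, write $s\beta=a\gamma+b\alpha_s$ as in Lemma~\ref{lem:Res}(4). In the crystallographic scaling, $a\geq1$ and $b\geq0$ are integers. By \eqref{eq:Aff} and Proposition~\ref{prop:Known}(4),
\[
a\dep(\gamma)\leq\dep(s\beta)\leq\dep(\beta)\leq\pair{\bar\beta}\mu+m\leq a\pair{\bar\gamma}{\bar s\mu}+m.
\]
Dividing by $a$ gives the second condition.

\emph{Step 3. Suppose that $s\vee y$ exists and $\pair{\bar\alpha_s}\mu<0$.}
Put $\mu'=\vec y^{\,[c]}$. By \eqref{eq:Aff}, $(y,\mu')$ is an $m'$-pair for a constant $m'$, and $\lambda(\mu')\lesssim\lambda(\mu)$ by Step~1. Since $N(s\vee y)$ is coherent, no root of $N(y)$ has linear part $-\bar\alpha_s$. So $\pair{-\bar\alpha_s}{\vec y}\leq1$, and hence $\pair{\bar\alpha_s}{\mu'}\geq0$. Thus Step~2 applies to $(y,\mu')$. By \eqref{eq:Step1}, every root of $\Psi$ that is positive on $\mu'$ is positive on $\mu$. The converse fails for $-\bar\alpha_s$.

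Now follow a sequence of steps from $x$ to $z$. The number of roots of $\Psi$ that are positive on $\mu$ is preserved by Step~2 and lowered by Step~3. So Step~3 is used at most $|\Psi|$ times, and $\lambda(\vec z)\lesssim\lambda(\vec x)$.

Since $\overrightarrow{y^{-1}}=-\bar y^{-1}\vec y$, the same inequality holds for $z^{-1}$ and $x^{-1}$. Choose $h$ in the finite Weyl group such that $\bar h\overrightarrow{z^{-1}}$ and $\overrightarrow{x^{-1}}$ lie in a common closed chamber. By \eqref{eq:Aff}, $\ex(hz^{-1},x^{-1})$ is bounded. So $z\sqsubseteq x$ by Lemma~\ref{lem:Near}.
\end{proof}

\subsection{The indefinite case}

\begin{prop}\label{prop:ResInd}
Let $W$ be irreducible, infinite and not affine. Let $x=x_0,x_1,\dots,x_k$ satisfy $x_{i+1}=s_i\bs x_i$. There is $j$ such that $x_j\sqsubseteq x$ and either $j=k$, or $x_j\in gW_Kh$ with $K\neq S$ and $g,h$ bounded.
\end{prop}

\begin{proof}
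For $K\subseteq S$, let $\omega_K$ be the form equal to $0$ on the $\alpha_s$ with $s\in K$ and to $1$ on the other simple roots. Let $f\in W\omega_K$ with $W_K$ finite. Call $(y,f)$ an \emph{$m$-pair} if:
\begin{enumerate}[(a)]
\item $f(\beta)\leq m$ for $\beta\in N^1(y)$;
\item $f(\beta)\geq-m$ for $\beta\in\Phi^+\setminus N(y)$;
\item every positive root on which $f$ vanishes lies in $\Sigma_m$.
\end{enumerate}
The pair $(x,x\omega_\emptyset)$ is a $0$-pair. Let $(y,f)$ be an $m$-pair, where $m\geq0$ is a constant.

\emph{Step 1. The form $y^{-1}f$ lies in a fixed finite set, and $y=v_fh$ with $h$ bounded.}
For $s\in S$, either $y\alpha_s\in\Phi^+\setminus N(y)$, or $-y\alpha_s$ is a descent root of $y$. In both cases $f(y\alpha_s)\geq-m$. Apply Lemma~\ref{lem:Dickson} and the finiteness of $W_K$.

\emph{Step 2. If $s\vee y$ exists and $f(\alpha_s)\leq0$, then $(s\bs y,sf)$ is an $m$-pair, and $v_{sf}$ is a suffix of $v_f$.}
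The last assertion is clear, since $v_{sf}$ is $v_f$ or $sv_f$ according as $f(\alpha_s)=0$ or $f(\alpha_s)<0$. Note that $(sf)(\alpha_s)\geq0$. With the notation of Lemma~\ref{lem:Res}(4),
\[
m\geq f(\beta)=(sf)(a\gamma+b\alpha_s)\geq a\,(sf)(\gamma),
\]
which gives (a). If $\gamma\in\Phi^+\setminus N(s\bs y)$, then either $\gamma=\alpha_s$ or $s\gamma\in\Phi^+\setminus N(y)$. This gives (b). For (c), we may assume that $f(\alpha_s)<0$. The positive roots killed by $sf$ are then the $s\beta$ with $\beta>0$ and $f(\beta)=0$. The set $\{\beta\in\Phi^+\mid f(\beta)\leq0\}$ is the inversion set of the longest element of $v_fW_K$. Hence $B(\alpha_s,\beta)>-1$, and Proposition~\ref{prop:Known}(4) applies.

\emph{Step 3. Suppose that $s\vee y$ exists and $f(\alpha_s)>0$.}
Let $T$ consist of $\alpha_s$ and the roots killed by $f$. By (c), $T$ lies in a fixed finite set. So does $y^{-1}T$. For the roots killed by $f$ this is Step~1. If $s\not\leq y$, then $y^{-1}\alpha_s\in N(y\bs s)$, and $y\bs s\in L_0$. If $s\leq y$, then $\alpha_s\in N(y)\setminus N(v_f)$, so $-y^{-1}\alpha_s\in N(h^{-1})$. Let $G$ be the group generated by the reflections in $T$.

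Suppose first that $G$ is finite. The smallest parabolic subgroup $P$ containing $G$ is finite by a theorem of Tits, and it is strictly larger than the stabilizer of $f$. Choose a translate $f''$ of some $\omega_{K'}$ with stabilizer $y^{-1}Py$, the choice depending only on $y^{-1}T$. Put $f'=yf''$. The form $f''$ lies in a fixed finite set, so it is bounded above on $\Phi^-$ and bounded below on $\Phi^+$ by constants. The roots killed by $f'$ are those of $P$, which depends only on $T$. Hence $(y,f')$ is an $m'$-pair for a constant $m'$. As $f'(\alpha_s)=0$, Step~2 applies to it.

Suppose now that $G$ is infinite. It has infinitely many roots, and they cannot be pairwise crossing or opposite. So the span of $T$ contains a vector $\gamma-\beta$ with $\beta\prec\gamma$. By Lemma~\ref{lem:Normal}(1), it contains $g\zeta$ with $\zeta\in\mathcal K$, where $g$ depends only on $T$ and is thus bounded. The stabilizer of $\zeta$ is a standard parabolic subgroup $W_{K'}$, and $K'\neq S$ because $S$ is connected and not affine. There are boundedly many possibilities for the restriction of $y^{-1}$ to $T$. So $y=y'h'$, where $h'$ is bounded and $y'$ fixes $T$ pointwise. Then $y\in gW_{K'}g^{-1}h'$.

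Now follow the sequence $x_0,x_1,\dots$, and stop at the first index $j$ at which $G$ is infinite, or at $j=k$ if there is none. The order of the finite stabilizer of $f$ is preserved by Step~2 and increased by Step~3. So Step~3 is used a bounded number of times. Along a run of applications of Step~2, the last term is a near suffix of the first, by Steps~1 and~2. Lemma~\ref{lem:Near} gives $x_j\sqsubseteq x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Res}}
We begin with an observation.

$(*)$ \emph{If the theorem holds for all elements of $W_K$, with residuals taken in $W$, then it holds for all $x\in gW_Kh$ with $g,h$ bounded.}

By the deletion condition, $x=g'yh'$ is a reduced product with $y\in W_K$ and $g',h'$ bounded. By Lemma~\ref{lem:Res}(1) and (2), a residual of $x$ has the form $g''y''h''$, where $g'',h''$ are bounded and $y''$ is a residual of $y$. Since $y''\sqsubseteq y\sqsubseteq x$, this proves $(*)$.

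We argue by induction on $|S|$. First we treat $x\in W_K$ with $K\neq S$, by a second induction on $|K|$. If $y\in W_K$ and $s\in K^\perp$, then $s\bs y=y$. So, as long as the letters applied lie in $\bar K$, the current term $y$ is a residual of $x$ in $W_K$, and $y\sqsubseteq x$ by the first induction. Suppose that a letter $s\notin\bar K$ is then applied to $y$. The root $y^{-1}\alpha_s$ lies in $N(y\bs s)$, hence in a fixed finite set. The form $-B(\alpha_s,\cdot)$ is dominant for $W_K$, so the stabilizer of $\alpha_s$ in $W_K$ is $W_{K'}$, where $K'=K\cap\{s\}^\perp\neq K$. Therefore $y\in W_{K'}h$ with $h$ bounded. By $(*)$ and the second induction, all later terms are near suffixes of $y$, hence of $x$.

Now let $x$ be arbitrary. If $W$ is finite there is nothing to prove. If $W$ is reducible, residuals and suffixes are computed in each factor. If $W$ is affine, use Proposition~\ref{prop:ResAff}. In the remaining case, use Proposition~\ref{prop:ResInd}, followed by $(*)$ and the previous paragraph. \qed

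\section{Joins and the flat rank}\label{se:Join}

From now on $W$ is infinite; Theorem~\ref{thm:Main1} is trivial otherwise.

\subsection{Independent chains}
Chains $C_1,\dots,C_k$ in $\Phi^+$ are \emph{independent} if, for every $I\subseteq\{1,\dots,k\}$, some $N(w)$ contains the $C_i$ with $i\in I$ and is disjoint from the others. The next lemma is a combinatorial relative of the theorem of Caprace and Haglund on flats in the Davis complex \cite{CH}.

\begin{lem}\label{lem:Flat}
There is a constant $n_0$ such that there are no $r+1$ independent chains with $n_0$ elements each.
\end{lem}

\begin{proof}
Roots from different independent chains cross, so there are finitely many possible Gram matrices for a tuple in $C_1\times\dots\times C_{r+1}$. If the chains are long enough, the product form of Ramsey's theorem gives $\beta_i\prec\gamma_i$ in $C_i$ such that $B$ is constant on $\{\beta_i,\gamma_i\}\times\{\beta_j,\gamma_j\}$ for all $i\neq j$. It is therefore enough to prove the following claim, by induction on $|S|$.

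\emph{Let $\beta_i\prec\gamma_i$ for $1\leq i\leq k$. Suppose that $\gamma_i-\beta_i$ is orthogonal to $\beta_j$ and $\gamma_j$ for $i\neq j$, and that $(w\beta_1,\dots,w\beta_k)$ takes all $2^k$ sign patterns. Then $k\leq r(W)$.}

Put the first pair in normal position. The support $I$ of $\zeta=\gamma_1-\beta_1$ is connected, and $W_I$ is infinite. Let $I_0=\{s\in I\mid B(\zeta,\alpha_s)=0\}$. The roots orthogonal to $\zeta$ form $\Phi_{I_0}\sqcup\Phi_{I^\perp}$, and each of the other pairs lies in one of these two orthogonal sets. Sign patterns on $\Phi_K$ are all realized by $W_K$. So, by induction, at most $r(W_{I^\perp})$ pairs lie in $\Phi_{I^\perp}$. It remains to see that at most $r_I$ pairs lie in $\Phi_I$.

If $I_0=I$, then $I$ is affine. Since $p$ hyperplanes cut a Euclidean space into $2^p$ regions only if its dimension is at least $p$, at most $|I|-1$ pairs lie in $\Phi_I$.

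If $I_0\neq I$, let $\zeta'$ be the part of $\zeta$ supported on a component $I'$ of $I_0$. Then $B(\zeta',\alpha_s)\geq0$ for $s\in I'$, with at least one strict inequality. Pairing with the Perron--Frobenius eigenvector of the Gram matrix of $I'$ shows that its least eigenvalue is positive. So $W_{I_0}$ is finite, and $\Phi_{I_0}$ contains none of the pairs. Only the first pair lies in $\Phi_I$.
\end{proof}

\begin{prop}\label{prop:Breadth}
Let $X\neq\emptyset$. Every $z\in\Gar(X)$ has the form $(y_1\vee\dots\vee y_r)h$, where $h$ is bounded and $y_i\sqsubseteq x_i$ for some $x_i\in X$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Res} and Theorem~\ref{thm:Res}, $z=y_1\vee\dots\vee y_k$ is a join of near suffixes of elements of $X$. For each $zs<z$, keep one $y_i\not\leq zs$. The join of these is still $z$, so we may assume that $k\leq|S|$. If $k<r$, add copies of $e$.

Suppose that $k>r$, and put $z_i=\bigvee_{j\neq i}y_j$. Chains chosen in the sets $N(y_i)\setminus N(z_i)$ are independent, as the joins of subfamilies of the $y_i$ show. By Lemma~\ref{lem:Flat}, $\ex(y_i,z_i)<Dn_0$ for some $i$. A descent root of $z_i^{-1}z$ has the form $z_i^{-1}\gamma$, where $\gamma\notin N(z_i)$ is a descent root of $z$. By Proposition~\ref{prop:Known}(2), $\gamma\in N(y_i)$. The positive roots dominated by $z_i^{-1}\gamma$ then lie in $z_i^{-1}(N(y_i)\setminus N(z_i))$. Hence $z_i^{-1}z\in L_{Dn_0}$. Replace $z$ by $z_i$ and repeat.
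\end{proof}

\begin{lem}\label{lem:Count}
Let $\mathcal H$ be a finite coherent set whose chains have at most $l$ elements, where $l\geq1$. The number of sets $N(w)\cap\mathcal H$, for $w\in W$, is at most a constant times $l^r$.
\end{lem}

\begin{proof}
Write $\mathcal H=C_1\sqcup\dots\sqcup C_D$ as a union of chains. The set $N(w)\cap C_i$ is determined by its size. For $I\subseteq\{1,\dots,D\}$, let $Z_I\subseteq\mathbb Z^I$ be the set of vectors $(|N(w)\cap C_i|)_{i\in I}$. As $|Z_I|\leq(l+1)^{|I|}$, it suffices to bound $|Z_I|$ by a constant times $\sum_{i\in I}|Z_{I\setminus\{i\}}|$ when $|I|>r$.

Each line parallel to a basis vector $\varepsilon_i$ meets $Z_I$ in an interval, because a geodesic from $w$ to $w'$ crosses only the walls that separate them, one at a time. So the set $\partial$ of points $p\in Z_I$ with $p+\varepsilon_i\notin Z_I$ for some $i$ has at most $\sum_i|Z_{I\setminus\{i\}}|$ elements. By Lemma~\ref{lem:Flat}, $Z_I$ contains no box $p+\{0,\dots,n_0\}^I$. So for every $p\in Z_I$ this box meets $\partial$, and $|Z_I|\leq(n_0+1)^{|I|}|\partial|$.
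\end{proof}

\subsection{Joins of near suffixes}
The last part of the next proof imitates the comparison of two partially commutative words through their projections to pairs of noncommuting letters.

\begin{prop}\label{prop:Classes}
Fix $x_1,\dots,x_r\in W$. The joins $z=y_1\vee\dots\vee y_r$ with $y_i\sqsubseteq x_i$ can be divided into a bounded number of classes with the following property. For each class there is a coherent set $\mathcal H$, contained in the union of the sets $N(z^{-1})$ for $z$ in the class, that contains almost all roots of each of them.
\end{prop}

\begin{proof}
Fix one expression for each $z$. By Lemma~\ref{lem:Near}, there are bounded $h_i$ and a constant $c$ such that $\xi_i=(x_ih_i)^{-1}$ satisfies $\ex(y_i^{-1},\xi_i)\leq c$. Put $w=z^{-1}$ and $a_i=z^{-1}y_i$. Then $w=a_iy_i^{-1}$ is reduced and $\bigwedge_i a_i=e$. Let
\[
E=\bigcap_iN(a_i),\qquad N_i=N(w)\setminus N(a_i)=a_iN(y_i^{-1}).
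\]
Call an affine $J\subseteq S$ \emph{free} if $|N(w)\setminus\Phi_{\bar J}|\leq c$.

\emph{Step 1. Given the $h_i$, there are boundedly many possibilities for $E\cap\Phi_J$ when $J$ is not free.}
Put $t_i=(a_i)_J^{-1}w_J$. If $a_i\notin W_{\bar J}$, then $t_i$ is bounded by Lemma~\ref{lem:Aff}(2). If $a_i\in W_{\bar J}=W_J\times W_{J^\perp}$, then $t_i=(y_i^{-1})_J$, and $N(y_i^{-1})$ has more than $c$ roots outside $\Phi_{\bar J}$. One of these lies in $N(\xi_i)$, so $t_i^{-1}(\xi_i)_J$ is bounded by the same lemma. In either case there are boundedly many possibilities for $t_i$. Since $\bigwedge_i(a_i)_J=e$, we have $w_J^{-1}=\bigvee_it_i^{-1}$. So the $t_i$ determine $w_J$, the $(a_i)_J$, and $E\cap\Phi_J$.

\emph{Step 2. The classes.}
Two joins are put in the same class if they share the following data:
\begin{enumerate}[(a)]
\item the elements $h_i$, and the permutations of the labels induced by the $a_i$;
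\item the set of free $J$, the set $E\cap E_0$, and the sets $E\cap\Phi_J$ for $J$ not free;
\item for each affine $J$, a chosen positive system of $\Psi$ containing the linear parts of the roots of $N(w_J)$;
\item for each set $\Theta$ as in Lemma~\ref{lem:Label}, a chosen index $i$ with $\Theta\cap N(a_i)=\Theta\cap E$.
\end{enumerate}
The index in (d) exists because the sets $\Theta\cap N(a_i)$ are initial segments of a chain. The number of classes is bounded. Let $K$ be the set of $s\in S$ that lie in $J^\perp$ for all free $J$. By (b) and Proposition~\ref{prop:Meet}(1), the set $E\cap\Phi_K$ depends only on the class.

Call $\beta\in N(w)$ \emph{good} for $z$ if $\beta\in\Phi_{\bar J}$ for all free $J$, and $a_i^{-1}\beta\in N(\xi_i)$ whenever $\beta\in N_i$. The good roots form a lower set of $\Phi^+$ that contains almost all of $N(w)$. Let $\mathcal H$ be the set of roots that are good for some member of the class.

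\emph{Step 3. The set $\mathcal H$ is coherent.}
Suppose that $\beta$ is good for $z$, that $\beta'$ is good for $z'$, and that $B(\beta,\beta')\leq-1$. Primes refer to the data of $z'$. We have $-\beta'\prec\beta$. A root $\gamma$ strictly between them satisfies $0<\gamma\prec\beta$ or $0<-\gamma\prec\beta'$. Since good roots form lower sets, we may assume that $(-\beta',\beta)$ is a cover.

For a free $J$, the roots $\beta,\beta'$ lie both in $\Phi_J$ or both in $\Phi_{J^\perp}$, since they are not orthogonal. The first case is excluded by (c). So $\beta,\beta'\in\Phi_K$. If $\beta\in E$, then $\beta\in E'\subseteq N(w')$, which contradicts the coherence of $N(w')$. Thus $\beta\notin E$, and likewise $\beta'\notin E'$.

Let $\Theta=\Theta(\beta',\beta)$, and let $\gamma\in\Theta$ with $0<\gamma\prec\beta$. Then $\gamma$ does not cross $\beta'$. We cannot have $B(\gamma,\beta')\leq-1$, as this gives $-\beta'\prec\gamma\prec\beta$. Nor can we have $\beta'\preceq\gamma$, as this gives $\beta'\prec\beta$. Hence $\gamma\prec\beta'$. By symmetry, $\beta$ and $\beta'$ have the same set $\Gamma$ of strict predecessors in $\Theta\cap\Phi^+$. Since $\Gamma\subseteq\Phi_K$,
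\[
\Theta\cap E=\Gamma\cap E=\Gamma\cap E'=\Theta\cap E'.
\]

Let $i$ be the index attached to $\Theta$ in (d). Then $\beta\in N_i$, and $\beta$ has $|\Gamma\setminus E|$ strict predecessors in $\Theta\cap N_i$. The same holds for $\beta'$ in $\Theta\cap N_i'$. By (a), $\Theta^*=a_i^{-1}\Theta$ equals $a_i'^{-1}\Theta$. The roots $a_i^{-1}\beta$ and $a_i'^{-1}\beta'$ therefore have the same number of strict predecessors in $\Theta^*\cap\Phi^+$. Both lie in the chain $\Theta^*\cap N(\xi_i)$, by goodness, so they are equal. By (a) again, $\beta$ and $\beta'$ have the same label. This contradicts Lemma~\ref{lem:Label}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main2}}
The number of near suffixes of elements of $X$ is at most a constant times $|\Suff(X)|$. So the first inequality follows from Proposition~\ref{prop:Breadth}.

For the second, fix one of the $|X|^r$ tuples $(x_1,\dots,x_r)$ and one class of Proposition~\ref{prop:Classes}. By Lemma~\ref{lem:Res}, the members $z$ of this class have length $O(l)$. So the chains of $\mathcal H$ have $O(l)$ elements. By Lemma~\ref{lem:Count}, there are $O(l^r)$ possibilities for $N(z^{-1})\cap\mathcal H$. Two members with the same intersection have inverses at bounded distance. Hence the class has $O(l^r)$ elements, and Proposition~\ref{prop:Breadth} concludes.

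We turn to optimality. Take $I_1,\dots,I_p$ realizing $r$, and let $q\geq1$. For each $I$ in this family we construct $X_I\subseteq W_I$ and $u_I\in W_I$ such that $|\Suff(X_I)|$ and $\ell(u_I)$ are $O(q)$, while $\Gar(X_I)\cap W_I$ and $\Suff(u_I)$ have at least $q^{r_I}$ elements.

If $I$ is not affine, let $X_I$ consist of $q$ shortest elements of $W_I$, and let $u_I$ be any element of length $q$.

If $I$ is affine, choose translations $t_1,\dots,t_{r_I}$ such that the vectors $\vec t_j$ span the extreme rays of a Weyl chamber. Put $X_I=\{t_j^k\mid 1\leq j\leq r_I,\ 1\leq k\leq q\}$ and $u_I=\prod_jt_j^q$. By \eqref{eq:Aff}, length is additive on products of the $t_j$, and $t_j^k\leq\prod_it_i^{k_i}$ if and only if $k\leq k_j$. So, for $1\leq k_j\leq q$, the products $\prod_jt_j^{k_j}$ are distinct suffixes of $u_I$, and the joins $\bigvee_jt_j^{k_j}$ exist and are distinct. By Proposition~\ref{prop:ResAff}, for $y\in\Suff(X_I)$ the vector $\vec y$ is within bounded distance of a bounded number of segments of length $O(q)$. Thus $|\Suff(X_I)|=O(q)$.

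Joins of elements of the commuting groups $W_{I_a}$ are their products. So $X=\bigcup X_I$ has $O(q)$ suffixes and $|\Gar(X)|\geq q^r$. Similarly, $u=\prod u_I$ has length $O(q)$ and $|\Gar(u)|\geq q^r$. \qed

\section{Coordinates on $W$ and the shadow of an element}\label{se:Coord}

\subsection{The coordinates}
Let $\omega$ be a $W$-orbit of axes, and let $y\in W$. If the axes in $\omega$ are not isotropic, let $n_\omega(y)$ be the number of covers of $y$ with axis in $\omega$.

Suppose now that $\omega=W\delta_J$. As $\Psi$ is irreducible, there is $\kappa>0$ such that, for all $\nu$,
\[
\sum_{\alpha\in\Psi}\max(\pair\alpha\nu,0)\,\alpha=\frac12\sum_{\alpha\in\Psi}\pair\alpha\nu\,\alpha=\kappa\nu.
\]
For $\zeta\in\omega$, let $g$ be the shortest element with $\zeta=g\delta_J$. Put
\[
\nu_\zeta(y)=\kappa^{-1}\sum\overline{g^{-1}\gamma},\qquad n_\omega(y)=\sum_{\zeta\in\omega}\lambda(\nu_\zeta(y)),
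\]
where the first sum runs over the covers $(\beta,\gamma)$ of $y$ with axis $\zeta$. Another choice of $g$ would move $\nu_\zeta(y)$ by the finite Weyl group. So $\lambda(\nu_\zeta(y))$ depends only on this set of covers up to translation by $W$. Since $g\Phi_J^+\subseteq\Phi^+$, equation \eqref{eq:Aff} gives
\begin{equation}\label{eq:Nu}
N(y)\cap g\Phi_J=gN(t)\quad\text{and}\quad\nu_\zeta(y)\approx\vec t,\qquad\text{where }t=(g^{-1}y)_J.
\end{equation}

Let $n(y)$ be the vector formed by all the $n_\omega(y)$. It has a fixed finite number of coordinates, all nonnegative. Maxima and minima are taken coordinatewise.

\begin{lem}\label{lem:Coord}
\begin{enumerate}
\item The vector $n(y^{-1})$ is a fixed permutation of $n(y)$.
\item If $uy$ is reduced, then $n(uy)\approx n(u)+n(y)$. Hence $n(gyh)\approx n(y)$ for bounded $g,h$, and $y\sqsubseteq x$ implies $n(y)\lesssim n(x)$.
\item If $n(y)$ is bounded, then $y$ is bounded.
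\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $(\beta,\gamma)\mapsto(-y^{-1}\gamma,-y^{-1}\beta)$ is a bijection from the covers of $y$ to those of $y^{-1}$. It moves axes by $y^{-1}$ and negates linear parts.

(2) By Corollary~\ref{cor:Straddle}, almost all covers of $uy$ are either covers of $u$ or translates by $u$ of covers of $y$. Discarding the others changes $n(uy)$ by a bounded amount. It remains to examine the isotropic axes $\zeta$ that occur in both kinds. For these, $u^{-1}\zeta$ occurs in covers of both $u^{-1}$ and $y$. Since $u^{-1}\wedge y=e$, their number is bounded by Proposition~\ref{prop:Meet}(2).

For such a $\zeta$, let $\nu$ and $\nu'$ be the contributions of the two kinds to $\nu_\zeta(uy)$. If $\pair\alpha\nu$ and $-\pair\alpha{\nu'}$ were both large, then by \eqref{eq:Nu} the set $g^{-1}N(uy)\cap\Phi_J$ would contain roots with linear parts $\alpha$ and $-\alpha$. This contradicts coherence. So $\lambda(\nu+\nu')\approx\lambda(\nu)+\lambda(\nu')$ by Lemma~\ref{lem:Aff}(1). The last two assertions follow by multiplying by one generator at a time.

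(3) The linear parts summed in $\nu_\zeta(y)$ lie in a positive system of $\Psi$. So the norm of $\lambda(\nu_\zeta(y))$ is at least a positive constant times their number. Thus $y$ has a bounded number of covers. Every root of $N(y)\setminus\Sigma_0$ is the upper root of a cover of $y$.
\end{proof}

\subsection{Meets and joins}

\begin{prop}\label{prop:Min}
Suppose that a coherent set $\mathcal H$ contains almost all roots of $N(a)$ and of $N(b)$. Then $n(a\wedge b)\approx\min(n(a),n(b))$.
\end{prop}

\begin{proof}
Put $d=a\wedge b$. Replace $a,b,\mathcal H$ by $d^{-1}a$, $d^{-1}b$, $d^{-1}\mathcal H\cap\Phi^+$. By Lemma~\ref{lem:Coord}(2), we may thus assume that $a\wedge b=e$, and we must show that $\min(n_\omega(a),n_\omega(b))$ is bounded for each orbit $\omega$. Put $E=N(a)\cap N(b)$. Call a root \emph{clean} if it lies in $\mathcal H\setminus E$, and call a cover clean if both its roots are. The next two facts also hold with $a$ and $b$ exchanged.

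\emph{(i) Almost all covers of $a$ that are not clean have lower root in $E\cap\Phi_J$ and axis $\delta_J$, for some affine $J$.}
Each root lies in at most $2D$ covers of $a$. So we may ignore the covers that involve a root outside $\mathcal H$ or a root in $E_0$. By Proposition~\ref{prop:Meet}(1), a remaining cover that is not clean has its lower root in some $E\cap\Phi_J$. By Corollary~\ref{cor:Straddle} for $a_J\leq a$, almost all of these have their upper root in $\Phi_J$ too.

\emph{(ii) If $b$ has a clean cover with axis $\zeta\in\omega$, then almost all clean covers of $a$ with axis in $\omega$ have axis orthogonal to $\zeta$.}
Let $(\beta',\gamma')$ be this cover of $b$, and put $f=-B(\gamma'-\beta',\cdot)$. A clean root of $N(a)$ is incomparable with $\beta'$ and $\gamma'$, so it crosses both. Hence $f$ takes a bounded number of values on such roots. By Lemmas~\ref{lem:Cone} and~\ref{lem:Normal}(1), $f$ is nondecreasing along chains. The covers of $a$ with a given pair of labels are pairs of consecutive elements of one chain. So $f(\beta)=f(\gamma)$ for almost all clean covers $(\beta,\gamma)$ of $a$.

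By Lemma~\ref{lem:Cone}, an axis in $\omega$ orthogonal to $\zeta$ equals $\zeta$, and is then isotropic. If $\omega$ is not isotropic, (i) and (ii) therefore show that $n_\omega(a)$ or $n_\omega(b)$ is bounded.

Let $\omega=W\delta_J$. We may assume that both $a$ and $b$ have more covers with axis in $\omega$ than a suitable constant. We claim that almost all of these covers have one and the same axis $\zeta$, which occurs for both $a$ and $b$. Suppose first that $|E\cap\Phi_J|$ is large. Then $a_J$ and $b_J$ are long and have trivial meet. By Lemma~\ref{lem:Almost}, the sets $N(a_J)\setminus E$ and $N(b_J)\setminus E$ are large. Each is a union of at most $|\Psi|$ runs of consecutive roots with equal linear parts, so each contains a clean cover with axis $\delta_J$. By (i) and (ii), the claim holds with $\zeta=\delta_J$. If instead $|E\cap\Phi_J|$ is bounded, then by (i) almost all the covers in question are clean. The claim follows by applying (ii) to $b$ and then to $a$.

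By Proposition~\ref{prop:Meet}(2), $\zeta=g\delta_J$ with $g$ shortest and bounded. Put $t=(g^{-1}a)_J$ and $t'=(g^{-1}b)_J$. By \eqref{eq:Nu}, $n_\omega(a)\approx\lambda(\vec t\,)$ and $n_\omega(b)\approx\lambda(\vec{t'})$. The coherence of $\mathcal H$ and Lemma~\ref{lem:Aff}(1) show that $\vec t$ and $\vec{t'}$ are within bounded distance of a common closed Weyl chamber. Let $\mu$ be the vector of this chamber with $\lambda(\mu)=\min(\lambda(\vec t\,),\lambda(\vec{t'}))$, and choose $u\in W_J$ with $\vec u\approx\mu$. By \eqref{eq:Aff}, almost all roots of $N(u)$ lie in $N(t)\cap N(t')$. So almost all roots of $N(gu)=N(g)\sqcup gN(u)$ lie in $E$. By Lemma~\ref{lem:Almost}, $gu$ is bounded, and therefore so is $\mu$.
\end{proof}

\begin{cor}\label{cor:Max}
If $a\vee b$ exists, then $n(a\vee b)\approx\max(n(a),n(b))$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:Coord}(2) gives $\max(n(a),n(b))\lesssim n(a\vee b)$. Put $d=a\wedge b$. The element $a\bs b=(d^{-1}a)\bs(d^{-1}b)$ is a near suffix of $d^{-1}b$, by Theorem~\ref{thm:Res}. Hence
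\[
n(a\vee b)\approx n(a)+n(a\bs b)\lesssim n(a)+n(b)-n(d).
\]
Now apply Proposition~\ref{prop:Min} with $\mathcal H=N(a\vee b)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main1}}
By Proposition~\ref{prop:Breadth}, it suffices to count the joins $z=y_1\vee\dots\vee y_r$ with $y_i=g_iv_ih_i$, where $v_i\in\Suff(w)$ and $g_i,h_i$ are bounded. Fix one such expression for each $z$. The $v_i^{-1}$ are prefixes of $w^{-1}$, so there is a suffix $v(z)$ of $w$ with $v(z)^{-1}=\bigvee_iv_i^{-1}$. By Lemma~\ref{lem:Coord} and Corollary~\ref{cor:Max},
\[
n(z^{-1})\approx\max_i n(v_i^{-1})\approx n(v(z)^{-1}).
\]

Suppose that $z$ and $z'$ lie in the same class of Proposition~\ref{prop:Classes}, for $x_1=\dots=x_r=w$, and that $v(z)=v(z')$. Put $d=z^{-1}\wedge z'^{-1}$. Proposition~\ref{prop:Min} gives $n(d)\approx n(z^{-1})\approx n(z'^{-1})$. By Lemma~\ref{lem:Coord}(2) and (3), the elements $d^{-1}z^{-1}$ and $d^{-1}z'^{-1}$ are bounded. So $z'z^{-1}$ is bounded.

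The number of classes is bounded, so the map $z\mapsto v(z)\in\Suff(w)$ has fibres of bounded size. The theorem follows. \qed

\begin{remark}
Our constants come from the lemmas of Dickson and Ramsey, and we give no estimate for them. Also, Theorem~\ref{thm:Res} places the residuals of $w$ near its suffixes, but for the other elements of $\Gar(w)$ we compare only cardinalities. We do not know whether every element of $\Gar(w)$ is itself a near suffix of $w$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Math. 231, Springer, 2005.

\bibitem{BH} B.~Brink and R.~B.~Howlett, A finiteness property and an automatic structure for Coxeter groups, \emph{Math. Ann.} 296 (1993), 179--190.

\bibitem{Ca} P.-E.~Caprace, Conjugacy of $2$-spherical subgroups of Coxeter groups and parallel walls, \emph{Algebr. Geom. Topol.} 6 (2006), 1987--2029.

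\bibitem{CH} P.-E.~Caprace and F.~Haglund, On geometric flats in the CAT(0) realization of Coxeter groups and Tits buildings, \emph{Canad. J. Math.} 61 (2009), 740--761.

\bibitem{Found} P.~Dehornoy, with F.~Digne, E.~Godelle, D.~Krammer and J.~Michel, \emph{Foundations of Garside theory}, EMS Tracts in Math. 22, 2015.

\bibitem{DDH} P.~Dehornoy, M.~Dyer and C.~Hohlweg, Garside families in Artin--Tits monoids and low elements in Coxeter groups, \emph{C. R. Math. Acad. Sci. Paris} 353 (2015), 403--408.

\bibitem{DS} F.~Dos Santos, Garside shadows and biautomatic structures in Coxeter groups, arXiv:2505.21718.

\bibitem{Dy} M.~Dyer, $n$-low elements and maximal rank $k$ reflection subgroups of Coxeter groups, \emph{J. Algebra} 607 (2022).

\bibitem{DFHM} M.~Dyer, S.~Fishel, C.~Hohlweg and A.~Mark, Shi arrangements and low elements in Coxeter groups, \emph{Proc. Lond. Math. Soc.} 129 (2024); arXiv:2303.16569.

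\bibitem{DH} M.~Dyer and C.~Hohlweg, Small roots, low elements, and the weak order in Coxeter groups, \emph{Adv. Math.} 301 (2016), 739--784; arXiv:1505.02058.

\bibitem{DHR} M.~Dyer, C.~Hohlweg and V.~Ripoll, Imaginary cones and limit roots of infinite Coxeter groups, \emph{Math. Z.} 284 (2016), 715--780.

\bibitem{HW} F.~Haglund and D.~T.~Wise, Coxeter groups are virtually special, \emph{Adv. Math.} 224 (2010), 1890--1903.

\bibitem{Hu} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{Kr} D.~Krammer, The conjugacy problem for Coxeter groups, \emph{Groups Geom. Dyn.} 3 (2009), 71--171.

\bibitem{Mo} G.~Moussong, \emph{Hyperbolic Coxeter groups}, Ph.D. thesis, Ohio State University, 1988.

\bibitem{NR} G.~A.~Niblo and L.~D.~Reeves, Coxeter groups act on CAT(0) cube complexes, \emph{J. Group Theory} 6 (2003), 399--413.

\bibitem{PaY} J.~Parkinson and Y.~Yau, Cone types, automata, and regular partitions in Coxeter groups, \emph{Adv. Math.} 398 (2022); arXiv:2107.09962.

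\bibitem{PrY} P.~Przytycki and Y.~Yau, A pair of Garside shadows, \emph{Algebr. Comb.} 7 (2024), 1879--1885.

\end{thebibliography}

\end{document}
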